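\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\newcommand{\event}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Online Network Design via Tree Embeddings: The Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online problem on a general metric can often be solved by embedding the requested points into a random hierarchically separated tree (HST). Bartal, Fandina and Umboh showed that, for abstract network design problems that admit a min operator, an $\alpha$-competitive algorithm for HSTs carries over to all metrics with overhead $O(\min\{\log k\log(k\alpha\lambda),\log^2k\log(k\alpha)\})$. Here $k$ is the number of terminals and $\lambda$ is a parameter of the cost function.

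We show that the optimal overhead is $\Theta(\log^2k/\log\log k)$. The upper bound holds for every $\alpha$ and every subadditive cost function, and needs no baseline algorithm. The lower bound is unconditional and applies to all randomized algorithms, whether or not they use embeddings. It holds for memoryless problems, for every $1\le\alpha\le k^{1/20}$, and with the graph known in advance. In particular, the $O(\log k)$ overhead of offline tree embeddings cannot be attained online. We also show that the min operator hypothesis cannot be dropped.
\end{abstract}

\section{Introduction}

Many online problems on metric spaces become much easier on trees. Probabilistic embeddings into HSTs \cite{Bar96,Bar04,FRT04} turn this into a general method: a metric on $N$ points is replaced by a random tree, and the competitive ratio grows by a factor of $O(\log N)$. This loss is paid even when only $k\ll N$ points, the \emph{terminals}, are ever requested. It does not suffice to embed just the terminals as they arrive, because an irrevocable embedding can be forced to have distortion $\Omega(k)$ \cite{IMSZ10}.

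Bartal, Fandina and Umboh \cite{BFU} showed that the competitive ratio need not suffer from this distortion. They introduced the class of abstract network design problems, and for those that admit a min operator they gave a reduction to HSTs whose overhead does not depend on $N$ or on the aspect ratio. Their bound is $O(\log^2k)$ in the best case and $O(\log^3k)$ or more for general cost functions. With all terminals known in advance, the overhead would be $O(\log k)$. This paper determines the price of not knowing them.

\paragraph{Abstract network design.}
We recall the model of \cite{BFU}. The input is a finite connected graph $G=(V,E)$ with positive edge lengths and shortest-path metric $d$. Requests $1,\dots,r$ arrive online, and each may reveal new terminals. The answer to request $i$ is an ordered list $C_i$ of pairs of current terminals, together with a subgraph $R_i$ in which each of these pairs is connected. A \emph{feasibility function}, given with the request, decides from $C_1,\dots,C_i$ whether the answers so far are acceptable. The cost is
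\[
\sum_{e\in E}\len(e)\,\rho(\{i:e\in R_i\}).
\]
The \emph{load function} $\rho$ is monotone and subadditive, and it vanishes only on the empty set. The \emph{unit load} is $\rho(I)=1$ for all $I\neq\emptyset$; it charges the total length of the edges used.

A \emph{problem} is a prefix-closed family of request sequences on named terminals. An \emph{instance} is one of these sequences together with a graph containing its terminals. The problem is \emph{memoryless} if the lists allowed for a request do not depend on the earlier answers. Steiner forest, group Steiner forest and buy-at-bulk network design are memoryless.

\begin{definition}[Min operator]
A problem admits a \emph{min operator} with factor $\eta$ if any two deterministic online algorithms $A,B$ can be combined into an online algorithm that pays at most $\eta\min\{\cost(A),\cost(B)\}$ on every instance.
\end{definition}

Randomized algorithms are combined by first fixing their random bits. Memoryless problems admit a min operator with $\eta=O(1)$ \cite[Appendix~C]{BFU}. So do metrical task systems; see \cite{ABM93,BFU}.

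As in the reduction of \cite{BFU}, an algorithm for trees must work when it sees only the subtree spanned by the current terminals. The adversary is oblivious throughout.

\subsection{Our Results}

Theorem~1.7 of \cite{BFU} assumes a min operator, an $\alpha$-competitive algorithm for HSTs, and a competitive baseline algorithm for general metrics. It yields the ratio
\[
O\big(\alpha\cdot\min\{\log k\,\log(k\alpha\lambda_\rho),\ \log^2k\,\log(k\alpha)\}\big),
\]
where $\lambda_\rho$ is the smaller of $r$ and the ratio between the largest and smallest nonzero loads. Our first result improves this for all values of the parameters.

\begin{theorem}\label{thm:ub}
Suppose that an abstract network design problem admits a min operator with factor $\eta$ and has a (possibly randomized) $\alpha$-competitive algorithm on HSTs. Then it has a randomized algorithm on general graphs with competitive ratio
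\[
O\Big(\eta\,\alpha\cdot\frac{\log^2k}{\log\log k}\Big).
\]
The algorithm need not know $k$. A constant additive term $\gamma$ of the HST algorithm becomes $\eta\gamma$.
\end{theorem}

The parameter $\lambda_\rho$, the factor $\log\alpha$ and the baseline algorithm all disappear. For example, the tree algorithms used in \cite{BFU} now give ratio $O(\log^2k/\log\log k)$ for subadditive constrained forest and $O(\log^6k\log r/\log\log k)$ for group Steiner forest.

Our second result shows that Theorem~\ref{thm:ub} is optimal.

\begin{theorem}\label{thm:lb}
For all sufficiently large $k$, all $N\ge k$ and all $1\le\alpha\le k^{1/20}$, there is a memoryless abstract network design problem with at most $k$ terminals per instance and the following properties.
\begin{enumerate}
\item It has a deterministic $O(\alpha)$-competitive algorithm on all trees.
\item On a fixed graph with at most $N$ vertices, known in advance, every randomized algorithm has competitive ratio
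\[
\Omega\Big(\alpha\cdot\min\Big\{\log N,\ \frac{\log^2k}{\log\log k}\Big\}\Big).
\]
\end{enumerate}
If $\alpha\ge\log_2k$, the problem has unit load.
\end{theorem}

When the graph is known, the min operator can combine Theorem~\ref{thm:ub} with the classical $O(\log N)$ reduction. The bound in part~2 is therefore tight for every $N\ge k$. We note that Theorem~\ref{thm:lb} concerns the class as a whole. Particular problems can have smaller overhead, as Steiner tree and Steiner forest do \cite{IW91,BC97}. We do not know whether unit load suffices for the lower bound when $\alpha<\log k$.

Finally, the one remaining hypothesis cannot be removed.

\begin{prop}\label{prop:nomin}
For every $k\ge3$ there is an abstract network design problem with at most $k$ terminals that has a $2$-competitive algorithm on HSTs, and for which every randomized algorithm on the line has ratio at least $k/4$.
\end{prop}

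\subsection{Our Techniques}

\paragraph{Upper bound.}
The bound $O(\log^2k)$ comes from paying $O(\log k)$ on each of $O(\log k)$ distance scales. We pay $O(\log k)$ only once for each \emph{block} of $\Theta(\log\log k)$ consecutive scales.

At each scale we maintain a clustering that is allowed to change. At any fixed time, its separation probabilities telescope across scales as in \cite{FRT04}, up to a small additive error. In addition, each point changes cluster only $O(\sqrt{\log k})$ times. We obtain an irrevocable embedding by \emph{freezing} a point, at all scales of a block simultaneously, when a terminal first comes close to it. Two nearby points are rarely frozen at different times, and when they are, their clusters have rarely changed in between.

Outside an event of probability $O(k^{-3})$, only $O(\log k)$ scales matter for any pair of points, including non-terminals. To cover this event, we apply the min operator to two independent copies of the algorithm.

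\paragraph{Lower bound.}
We use a recursive graph with $\Theta(\log k/\log\log k)$ levels. At each level the algorithm must either keep connecting a candidate path, while the adversary eliminates candidates at random, or connect many pairs of distant terminals. The candidates form a random code made of walks on an expander. In every tree, either few candidates are cheap or many distant pairs are cheap, so one of the two options is always good. In the graph itself, both options cost $\Omega(\alpha\log k)$ times the optimum at every level.

\subsection{Other Related Work}

Online embeddings into HSTs with distortion $O(\log k\log\Phi)$, where $\Phi$ is the aspect ratio, are given in \cite{IMSZ10,BFU}. Bhore, Filtser and T\'oth \cite{BFT24} replaced $\log k$ by the doubling dimension. The closest work to ours after \cite{BFU} is that of Coester and Huang \cite{CH26}. They allow tree distances to decrease over time and obtain overhead $O(\log^2k)$. Their reduction needs no min operator, but it requires the HST algorithm to have a potential function that is monotone in the distances.

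Several of our tools come from earlier work.
\begin{itemize}
\item Ball growing with truncated exponential radii is due to \cite{Bar96,ABN06}. Online choices of the rate appear in \cite{BFU,BFT24}.
\item Our ranks of centers resemble the levels of Thorup and Zwick \cite{TZ05}. Decompositions with polylogarithmically many changes per point are studied in \cite{DP26}; our argument needs fewer than logarithmically many.
\item Limiting the number of scales by keeping very close points together is an idea from \cite{Bar96}, also used in \cite{CH26}.
\item Our recursive graph follows Imase and Waxman \cite{IW91}, with a base graph of logarithmic width as in \cite{BFU}. Random elimination of candidate solutions is also used in lower bounds for online covering, for instance in \cite{DN26}.
\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:using} relates costs in the graph to costs in the tree. The embedding is constructed in Section~\ref{sec:embedding}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, Section~\ref{sec:framework} proves Theorem~\ref{thm:ub}, and Appendix~\ref{app:nomin} proves Proposition~\ref{prop:nomin}.

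\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are to base $2$, and $B(v,s)$ is the closed ball of radius $s$ around $v$. We list the distinct terminals as $x_1,\dots,x_k$ in order of arrival, breaking ties arbitrarily. We write
\[
X_t=\{x_1,\dots,x_t\},\qquad \Lambda_t=\log(t+15),\qquad \Lambda=\Lambda_k\ge4 .
\]

\paragraph{Trees.}
We view an HST as a rooted tree whose leaf-to-leaf distances form an ultrametric, with any two distinct distances differing by a factor of at least $2$. In a tree $T$, the best way to connect a list of pairs is to take the union of their paths. The cost of the lists $C_1,\dots,C_r$ is then
\begin{equation}\label{eq:treecost}
\cost_T(C_1,\dots,C_r)=\sum_{e\in T}\len(e)\,\rho(\{i: e\text{ separates a pair of }C_i\}).
\end{equation}
Subdividing an edge does not change this quantity. We write $\OPT$ for the optimum in $G$, and $\OPT(T)$ for the optimum of the same request sequence in $T$.

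\section{From Online Labelings to Online Algorithms}\label{sec:using}

We describe embeddings through labels, which makes it easy to handle the non-terminals used by an optimal solution.

\begin{definition}[Online labeling]
An \emph{online labeling} assigns a label $\pi_j(v)$ to every $v\in V$ at every scale $j\in\Z$, so that:
\begin{enumerate}
\item the labels of $x_t$ are determined when $x_t$ arrives;
\item two terminals with the same label at scale $j$ are at distance at most $12\cdot2^j$;
\item $\pi_j$ is constant on $V$ for all large $j$.
\end{enumerate}
For $u,v\in V$ we put $\delta(u,v)=\sum_{j:\,\pi_j(u)\ne\pi_j(v)}2^j$.
\end{definition}

The labels of non-terminals are used only in the analysis and may depend on the entire sequence.

A \emph{level-$j$ cluster} is a maximal set of terminals whose labels agree at all scales $j'\ge j$. The tree $T$ of the labeling joins each level-$j$ cluster to the level-$(j+1)$ cluster containing it by an edge of length $24\cdot2^j$. Merging the chains of degree-two nodes, and discarding the chain at the top, gives a finite HST whose leaves are the terminals. The subtree spanned by $X_t$ is known at time $t$. (If the HST algorithm needs a larger constant separation, we keep only every $c$-th scale for a suitable constant $c$. Only the constants below change.)

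\begin{lemma}\label{lem:transfer}
Let $T$ be the tree of an online labeling.
\begin{enumerate}
\item Any lists $C_1,\dots,C_r$ can be connected online in $G$ at cost at most $\cost_T(C_1,\dots,C_r)$.
\item If a feasible solution in $G$ uses each edge $uv$ at the set of times $I_{uv}$, then
\[
\OPT(T)\le96\sum_{uv\in E}\rho(I_{uv})\,\delta(u,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call the earliest terminal of a cluster its leader. Associate with each tree edge a fixed shortest path in $G$ between the leaders of its two ends. This path is no longer than the edge, by property~2. At time $i$, use the paths of all edges that separate a pair of $C_i$. They connect every pair of $C_i$, and part~1 follows from \eqref{eq:treecost} and subadditivity.

For part~2, use the lists of the given solution in $T$. For a level-$j$ cluster $Q$, let $\widetilde Q$ be the set of all points of $V$ that have the labels of $Q$ at the scales $j'\ge j$. If $Q$ separates a pair of $C_i$, then $R_i$ contains an edge leaving $\widetilde Q$. Hence the load on the tree edge above $Q$ is at most the sum of $\rho(I_{uv})$ over the edges $uv$ leaving $\widetilde Q$.

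An edge $uv$ leaves at most two of these sets at each level. It leaves none above the largest scale $j^*$ at which $u$ and $v$ have different labels. So the total coefficient of $\rho(I_{uv})$ is at most $2\sum_{j\le j^*}24\cdot2^j\le96\,\delta(u,v)$.
\end{proof}

\section{The Online Embedding}\label{sec:embedding}

The following theorem collects the properties needed in Section~\ref{sec:framework}.

\begin{theorem}\label{thm:embed}
There is a random online labeling, computed from the distances between terminals and without knowledge of $k$, with the following property. For every sequence of $k$ terminals there is an event $\event$ such that, for all $u,v\in V$,
\begin{enumerate}
\item $E[\delta(u,v)]\le O(k^3)\,d(u,v)$;
\item $\Pr[\text{not }\event]=O(k^{-3})$;
\item $E[\delta(u,v)\mathbf 1_{\event}]\le O(\Lambda^2/\log\Lambda)\,d(u,v)$.
\end{enumerate}
\end{theorem}

\subsection{Construction}

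\paragraph{A clustering with few changes.}
Fix a scale $j$ and let $\Delta=2^j$. When $x_t$ arrives, we create a \emph{center} $c=(x_t,i)$ of \emph{rank} $i$, located at $x_t$, for every integer $i\ge0$ such that
\begin{itemize}
\item $|X_t\cap B(x_t,\Delta)|\ge2^{i^2}$, and
\item no earlier center of rank $i$ is within distance $2\Delta$ of $x_t$.
\end{itemize}
The centers are deterministic, and there are at most $1+\sqrt\Lambda$ ranks.

When $c$ is created, let $p_c$ be the number of existing centers of its rank within distance $14\Delta$ of $c$, counting $c$ itself. Put $\lambda_c=\ln(2p_c)$. Draw $Z_c\in[0,2]$ independently with density
\[
f_c(z)=\frac{\lambda_ce^{-\lambda_cz}}{1-e^{-2\lambda_c}} .
\]
The \emph{ball} of $c$ has radius $(4+Z_c)\Delta$.

Order the centers by decreasing rank, and within each rank by time of creation. For $v\in V$, let $c^j_t(v)$ be the first center in this order that exists at time $t$ and whose ball contains $v$. If there is none, let $c^j_t(v)=\bot$.

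\paragraph{Freezing.}
Let $b_t\ge1$ be the largest power of two with $4^{b_t}\le\Lambda_t$, so that $\Lambda_t<16^{b_t}$. Put $\beta_t(j)=b_t\lfloor j/b_t\rfloor$. Draw one number $\xi$ uniformly from $[1/2,1]$, independently of the radii.

The \emph{freezing time} $\tau_j(v)$ is the first $t$ with
\[
d(v,x_t)\le\xi\,2^{\beta_t(j)},
\]
and it is $k$ if there is no such $t$. The label of $v$ at scale $j$ is
\[
\pi_j(v)=c^j_{\tau_j(v)}(v).
\]

This is an online labeling. Property~1 holds because $\tau_j(x_t)\le t$. When a terminal $x$ is frozen at time $t$, it is within $2^j$ of $x_t$, and $x_t$ is within $2\cdot2^j$ of a center of rank $0$. So $\pi_j(x)\ne\bot$. Property~2 follows, since the radii are at most $6\cdot2^j$. For large $j$, every point is frozen at time $1$ with label $(x_1,0)$, which gives property~3.

\subsection{Analysis}

\begin{lemma}\label{lem:changes}
For each $v$ and $j$, the sequence $c^j_1(v),\dots,c^j_k(v)$ changes at most $1+\sqrt\Lambda$ times.
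\end{lemma}

\begin{proof}
A new center comes after all existing centers of the same or higher rank. So each change either replaces $\bot$ or strictly increases the rank.
\end{proof}

For a fixed point $u$, define
\[
n_t(s)=\max\{1,|X_t\cap B(u,s)|\},\qquad g_j(t)=\log\frac{n_t(2^{j+5})}{n_t(2^{j-1})}.
\]
For each fixed $t$, we have $0\le g_j(t)\le\Lambda_t$, and by telescoping $\sum_{j\in\Z}g_j(t)\le6\Lambda$.

\begin{lemma}\label{lem:fixed}
If $d(u,v)\le2^{j-1}$, then for every fixed $t$,
\[
\Pr[c^j_t(u)\ne c^j_t(v)]\le O\big(g_j(t)+\sqrt\Lambda\big)\,\frac{d(u,v)}{2^j}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=2^j$ and $i_0=\lfloor\sqrt{\log n_t(\Delta/2)}\rfloor$. Suppose that $X_t\cap B(u,\Delta/2)$ is nonempty, and let $x$ be its last terminal to arrive. On arrival, $x$ had at least $2^{i_0^2}$ terminals within distance $\Delta$. So some center of rank $i_0$ is within $2\Delta$ of $x$, and its ball contains both $u$ and $v$. If the set is empty, then $i_0=0$.

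In either case, the first center whose ball meets $\{u,v\}$, if there is one, lies in the set $\mathcal C$ of centers that exist at time $t$, have rank at least $i_0$, and are within $7\Delta$ of $u$. If $c^j_t(u)\ne c^j_t(v)$, this ball contains exactly one of $u,v$.

Let $c\in\mathcal C$ have rank $i$. The centers counted by $p_c$ have disjoint balls of radius $\Delta$. Each of these contains at least $2^{i^2}$ points of $X_t$ and lies in $B(u,32\Delta)$. Since $n_t(\Delta/2)<2^{(i_0+1)^2}$, we get
\begin{equation}\label{eq:pc}
\log p_c\le\log n_t(32\Delta)-i_0^2\le g_j(t)+2\sqrt\Lambda+1 .
\end{equation}

Let $q_c$ be the probability that the ball of $c$ meets $\{u,v\}$. Let $y_c$ be the probability that no center preceding $c$ in the order at time $t$ has a ball meeting $\{u,v\}$. By independence, $\sum_{c\in\mathcal C}y_cq_c\le1$. A direct calculation gives
\[
f_c(z)=\lambda_c\Big(\Pr[Z_c\ge z]+\frac1{4p_c^2-1}\Big).
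\]
The ball of $c$ separates $u$ from $v$ only when $Z_c$ lies in a fixed interval of length at most $d(u,v)/\Delta$, and on this interval $\Pr[Z_c\ge z]\le q_c$. Therefore
\[
\Pr[c^j_t(u)\ne c^j_t(v)]\le\frac{d(u,v)}{\Delta}\sum_{c\in\mathcal C}\lambda_c\big(y_cq_c+p_c^{-2}\big)
\le\frac{d(u,v)}{\Delta}\Big(\max_{c\in\mathcal C}\lambda_c+\sum_{c\in\mathcal C}\frac{\ln(2p_c)}{p_c^2}\Big).
\]
The maximum is bounded by \eqref{eq:pc}. The centers in $\mathcal C$ are within $14\Delta$ of each other, so the $p$-th one of a given rank has $p_c\ge p$. Since $\ln(2p)/p^2$ is decreasing and summable, each rank contributes $O(1)$ to the last sum.
\end{proof}

Let $b=b_k$. Then $2^b\le\sqrt\Lambda$ and $b\ge\frac14\log\Lambda$. A \emph{block} is a set of scales $J=\{j_0,\dots,j_0+b-1\}$, where $j_0$ is a multiple of $b$. Since $b_t$ divides $b$, we have $j_0\le\beta_t(j)\le j$ for all $j\in J$ and $t\le k$. The next lemma is the source of the $\log\log k$ saving.

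\begin{lemma}\label{lem:block}
For every block $J$ and all $u,v\in V$,
\[
\sum_{j\in J}2^j\Pr[\pi_j(u)\ne\pi_j(v)]\le O(\Lambda)\,d(u,v).
\]
\end{lemma}

\begin{proof}
Let $\eps=d(u,v)$. The scales with $2^j<2\eps$ contribute at most $4\eps$, so consider the others. If $\pi_j(u)\ne\pi_j(v)$, then one of the following holds:
\[
\text{(a)}\quad c^j_{\tau_j(u)}(u)\ne c^j_{\tau_j(u)}(v),
\qquad\qquad
\text{(b)}\quad c^j_{\tau_j(u)}(v)\ne c^j_{\tau_j(v)}(v).
\]

\emph{Event (a).} Condition on $\xi$, which fixes the freezing times. By Lemma~\ref{lem:fixed}, the contribution of (a) is at most
\[
O(\eps)\sum_{j\in J}\big(g_j(\tau_j(u))+\sqrt\Lambda\big).
\]
Call a time $t$ \emph{early} if $b_t\le b/4$. For such $t$ we have $g_j(t)\le\Lambda_t<16^{b/4}\le\sqrt\Lambda$. So the terms $\sqrt\Lambda$ and the terms with an early freezing time add up to at most $2b\sqrt\Lambda=O(\Lambda)$.

A freezing time $\tau_j(u)$ that is not early is either $k$, or the first $t$ satisfying $b_t=b'$ and $d(u,x_t)\le\xi2^\beta$, where $(b',\beta)$ is one of
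\[
(b,j_0),\qquad(b/2,j_0),\qquad(b/2,j_0+b/2).
\]
Thus there are at most four such times as $j$ ranges over $J$. Each contributes at most $\sum_jg_j(t)\le6\Lambda$.

\emph{Event (b).} This event requires a time $t<k$ such that $c^j_t(v)\ne c^j_{t+1}(v)$ and exactly one of $\tau_j(u),\tau_j(v)$ is at most $t$. The first condition depends only on the radii and the second only on $\xi$.

For $t<k$, we have $\tau_j(w)\le t$ if and only if $\min_{s\le t}d(w,x_s)2^{-\beta_s(j)}\le\xi$. This minimum is a $2^{-j_0}$-Lipschitz function of $w$. Hence the second condition has probability at most $2\eps2^{-j_0}$ for each $t$. By independence and Lemma~\ref{lem:changes}, the contribution of (b) is at most
\[
\sum_{j\in J}2^j\,(1+\sqrt\Lambda)\,2\eps2^{-j_0}\le2^{b+1}(1+\sqrt\Lambda)\,\eps=O(\Lambda)\,\eps.\qedhere
\]
\end{proof}

To limit the number of blocks that matter, we use a crude estimate for whole balls.

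\begin{lemma}\label{lem:crude}
For each $u\in V$ there is a set $J_u$ of $O(k\log\Lambda)$ scales with the following property. If $\eps\le2^{j-1}/\sqrt\Lambda$, then the probability that $\pi_j$ is not constant on $B(u,\eps)$ is $0$ for $j\notin J_u$, and is $O(k\Lambda^{3/2})\,\eps/2^j$ for $j\in J_u$.
\end{lemma}

\begin{proof}
The label $\pi_j(v)$ is determined by which of the following balls contain $v$: the balls of the centers, and the balls $B(x_t,\xi2^{\beta_t(j)})$. There are $O(k\sqrt\Lambda)$ of them, all centered at terminals. Each radius lies in $[2^j/\sqrt\Lambda,\,6\cdot2^j]$ and has density $O(\Lambda/2^j)$.

A ball centered at $x$ splits $B(u,\eps)$ only if its radius is within $\eps$ of $d(u,x)$. This has probability $O(\Lambda\eps/2^j)$, and it is impossible unless $d(u,x)\in[2^{j-1}/\sqrt\Lambda,\,7\cdot2^j]$. Let $J_u$ consist of the scales at which the last condition holds for some terminal $x$.
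\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\eps=d(u,v)>0$. For part~1, the scales with $2^j<2\sqrt\Lambda\,\eps$ contribute $O(\sqrt\Lambda)\eps$. By Lemma~\ref{lem:crude}, the others contribute $O(k^2\Lambda^{3/2}\log\Lambda)\eps=O(k^3)\eps$.

Let $K=(k+15)^7$. Define $\event$ to be the event that $\pi_j$ is constant on $B(x,2^j/K)$ for every terminal $x$ and every scale $j$. By Lemma~\ref{lem:crude} and a union bound, $\event$ fails with probability $O(k^3\Lambda^{3/2}\log\Lambda)/K=O(k^{-3})$. This is part~2.

For part~3, put $s=d(u,X_k)+\eps$. Three ranges of scales are harmless.
\begin{itemize}
\item The scales with $2^j<\eps$ contribute at most $2\eps$.
\item If $\eps\le2^j<s/8$, then $u$ and $v$ are both farther than $6\cdot2^j$ from every terminal, so both have label $\bot$.
\item If $2^j\ge Ks$, then $u,v\in B(x,2^j/K)$ for the terminal $x$ nearest to $u$, so their labels agree on $\event$.
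\end{itemize}
The remaining scales satisfy $s/8\le2^j<Ks$. They form an interval of length $O(\Lambda)$, which meets $O(\Lambda/b)=O(\Lambda/\log\Lambda)$ blocks. Apply Lemma~\ref{lem:block} to each of these blocks.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. All inequalities between parameters are for sufficiently large $k$. Sections~\ref{sec:lbframe}--\ref{sec:lbgraph} construct and analyze a problem with unit load, which settles the case $\alpha\ge\log k$. Section~\ref{sec:small} treats smaller $\alpha$.

\subsection{The Construction}\label{sec:lbframe}

Let $m$ be the largest perfect square with $m^5\le k$. For an absolute constant $h$, there is an $h$-regular multigraph $H$ on $m$ vertices whose transition matrix has all nontrivial eigenvalues at most $1/5$ in absolute value. A fixed power of the Margulis--Gabber--Galil expander has this property; see \cite{HLW06}. For a stationary random walk $(z_i)$ on $H$ and vertex sets $U,U'$ of densities $p,p'$, the expander mixing lemma states that
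\begin{equation}\label{eq:mixing}
\Pr[z_i\in U,\ z_{i+s}\in U']\le pp'+5^{-s}\sqrt{pp'}.
\end{equation}

Let $n=\Theta(\log k)$ be the largest integer with $(h+1)^n\le\sqrt m$. A ball of radius $n$ in $H$ then has at most $\sqrt m$ vertices. Set
\[
a=\lceil\max\{\alpha,\log k\}\rceil,\qquad D=an,\qquad\phi=3n+1,\qquad
L=\min\Big\{\Big\lfloor\frac{\log m}{\log\phi}\Big\rfloor,\Big\lfloor\frac{\log N}{5\log m}\Big\rfloor\Big\}.
\]
We have $a\le m^{1/3}$ and $L\ge1$. Moreover,
\begin{equation}\label{eq:Ln}
Ln=\Omega\big(\min\{\log N,\ \log^2k/\log\log k\}\big).
\end{equation}

\paragraph{The base graph.}
The base graph has a source, a sink, and $3n$ layers, each a copy of $V(H)$. Vertices in consecutive layers are adjacent if they are adjacent in $H$. The source is adjacent to all of the first layer, and the sink to all of the last. A \emph{route} is a source--sink path with $\phi$ edges; these are the shortest such paths. A \emph{random route} follows a stationary random walk on $H$. The vertices in layers $n+1,\dots,2n$ are the \emph{core} vertices.

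\paragraph{The underlying graph.}
Let $G_0$ be a path of total length $1$ made of $S_0=100D^2\le m$ equal edges. To obtain $G_j$, replace every edge of $G_{j-1}$ by a copy of the base graph with edges of length $\ell_j=1/(S_0\phi^j)$. Let $G=G_L$. The base graph has at most $m^2$ edges, so $G$ has at most $m^{2L+1}+1<N$ vertices.

The requests will select paths $W_0=G_0,W_1,\dots,W_L$, where $W_j$ is a path of length $1$ in $G_j$ through all vertices of $W_{j-1}$. At level $j$, the $S=S_0\phi^{j-1}$ copies of the base graph that replace the edges of $W_{j-1}$ are called \emph{open}. We use the following terms at this level.
\begin{itemize}
\item The \emph{core} is the set of the $\kappa=nmS\le m^3$ core vertices of the open copies.
\item A \emph{word} is a path formed by one route in each open copy.
\item Two vertices of the core are \emph{far} if they are in different copies, or if they are at distance more than $n$ as vertices of $H$.
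\item A \emph{spread matching} consists of $M=DS$ pairs whose $2M$ endpoints are pairwise far.
\end{itemize}
Far vertices are more than $n$ edges apart in $G_j$. Each vertex of the core is far from all but at most $n\sqrt m$ vertices of the core, and
\begin{equation}\label{eq:few}
2M\cdot n\sqrt m\le\kappa/10 .
\end{equation}
In particular, spread matchings exist.

Call a partition of a subset $Y$ of the core \emph{local} if $|Y|\ge0.9\kappa$ and no part contains two far vertices.

\begin{lemma}\label{lem:code}
At each level there are words $w_\omega$, $\omega\in\{0,1\}^D$, called \emph{codewords}, such that:
\begin{enumerate}
\item any two codewords share at most $nS/D$ vertices of the core;
\item for every local partition, fewer than $\kappa^2$ codewords meet fewer than $nS/4$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Form every word from independent random routes. Two random routes in the same copy share a core vertex with probability at most $n/m$. By the Chernoff bound, two words do so in at least $S/D$ copies with probability at most $(enD/m)^{S/D}\le2^{-100D}$. A union bound over the pairs shows that part~1 fails with probability less than $1/2$.

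Fix a local partition. Each part lies in a single copy and has density at most $m^{-1/2}$ in each layer. Sum \eqref{eq:mixing} over the parts and apply the Cauchy--Schwarz inequality. This shows that the vertices of a random route in core layers $i$ and $i+s$ lie in a common part with probability at most $m^{-1/2}+5^{-s}$. So the expected number of such \emph{colliding} pairs on a route is at most $n^2/\sqrt m+n/4\le0.4n$.

The number of parts met by a word is at least the number of its vertices in $Y$ minus the number of its colliding pairs. Its expectation is therefore at least $0.9nS-0.4nS=nS/2$. It is also a sum of $S$ independent variables with values in $[0,n]$, one for each copy. By Hoeffding's inequality, it is below $nS/4$ with probability at most $e^{-S/8}$.

The probability that this happens for $\kappa^2$ of the codewords is at most $(2^De^{-S/8})^{\kappa^2}\le4^{-\kappa^2}$. There are at most $(\kappa+1)^\kappa\le2^{\kappa^2}$ local partitions, so part~2 also fails with probability less than $1/2$.
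\end{proof}

\paragraph{The requests.}
To \emph{connect a path} means to answer with the list of its consecutive pairs of vertices. The first request reveals the vertices of $W_0$ and requires connecting $W_0$.

Levels $j=1,\dots,L$ follow. At level $j$ the adversary chooses $\omega\in\{0,1\}^D$ and issues requests numbered $0,\dots,D$. Request $0$ reveals all vertices of the open copies as terminals. Request $i$ reveals $\omega_1,\dots,\omega_i$, and a codeword is \emph{alive} if its index begins with these bits.
\begin{itemize}
\item A request $i<D$ may be answered by connecting any alive codeword, or by listing any spread matching.
\item Request $D$ must be answered by connecting $w_\omega$. This codeword becomes $W_j$.
\end{itemize}

Let $\Pi$ be the problem consisting of these sequences and their prefixes, with unit load. It is memoryless, and each sequence has at most $S_0+1+mS_0(\phi^L-1)\le m^3$ terminals. The allowed lists refer only to the names of the terminals, so $\Pi$ is defined however the terminals are placed in a graph.

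\subsection{The Problem on Trees}

Suppose that the terminals are placed in an arbitrary tree $T$. Let $T_j$ be the subtree spanned by the vertices of $W_j$, so that $T_{j-1}\subseteq T_j$. Every solution has bought $T_{j-1}$ before level $j$ starts.

For a codeword or spread matching of level $j$, let $f(\cdot)$ be the length outside $T_{j-1}$ that is needed to connect it. Let $\sigma$ be the least value of $f$ on a spread matching. Call a codeword $w$ \emph{cheap} if $f(w)<\sigma/(64a)$.

\begin{lemma}\label{lem:cheap}
Fewer than $\kappa^2$ codewords are cheap.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Contract $T_{j-1}$ to a root and measure distances in the contracted tree. Put $\theta=\sigma/(8M)$.

Take a maximal family of pairs of core vertices such that each pair is at tree distance at most $4\theta$ and all endpoints are pairwise far. It has fewer than $M$ pairs, since otherwise some spread matching would cost at most $\sigma/2$. Let $Y$ be the set of vertices of the core that are far from all these endpoints. By \eqref{eq:few}, $|Y|\ge0.9\kappa$. By maximality, any two far vertices of $Y$ are at tree distance more than $4\theta$.

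Partition $Y$ as follows. The vertices of depth less than $\theta$ form one part. A vertex $y$ with depth in $[i\theta,(i+1)\theta)$, where $i\ge1$, has an \emph{anchor}: the point at depth $(i-1)\theta$ on its path to the root, possibly inside an edge. Vertices with the same anchor form a part. Each part has tree diameter at most $4\theta$, so the partition is local.

Connecting a codeword buys the path from each of its vertices to the root. For a vertex with an anchor, this includes a segment of length $\theta$ directly below the anchor. Segments below distinct anchors have disjoint interiors. So a codeword $w$ that meets at least $nS/4$ parts has
\[
f(w)\ge(nS/4-1)\,\theta\ge\frac{nS\theta}{8}=\frac{\sigma}{64a}.
\]
The claim now follows from part~2 of Lemma~\ref{lem:code}.
\end{proof}

\begin{lemma}\label{lem:treealg}
On trees, $\Pi$ has a deterministic $O(a)$-competitive algorithm. On a complete sequence it pays $O(a)\len(T_L)$.
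\end{lemma}

\begin{proof}
Consider the requests $i<D$ of level $j$. Let $\mu$ be the least value of $f$ on an alive codeword; it never decreases. The algorithm repeats its previous answer for as long as that is allowed. When it needs a new answer, it proceeds as follows.
\begin{itemize}
\item If no alive codeword is cheap, it uses a spread matching of cost $\sigma$.
\item Otherwise, if $\mu=0$, it uses an alive codeword of cost $0$.
\item Otherwise, let $\mathcal A$ be the set of alive cheap codewords with $f<2^{\lfloor\log\mu\rfloor+1}$. It selects a member of $\mathcal A$ by extending the revealed prefix one bit at a time, always taking a bit that retains at least half of the remaining members.
\end{itemize}
When the selected member of $\mathcal A$ dies, at most half of $\mathcal A$ survives. By Lemma~\ref{lem:cheap}, each value of $\lfloor\log\mu\rfloor$ thus accounts for at most $1+\log\kappa^2=O(a)$ purchases. Summing a geometric series, the codewords bought so far cost $O(a)\min\{\mu,\sigma\}$ outside $T_{j-1}$. The matching is bought only if $\sigma\le64a\mu$, so it satisfies the same bound.

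Throughout the level, $\mu\le f(W_j)=\len(T_j)-\len(T_{j-1})$. So a completed level, including request $D$, costs $O(a)(\len(T_j)-\len(T_{j-1}))$. These costs telescope, and every solution contains $T_j$. If the sequence stops at a request $i<D$ of level $j$, then every solution pays at least $\len(T_{j-1})+\min\{\mu,\sigma\}$, and the algorithm pays $O(a)$ times this.
\end{proof}

\subsection{The Problem on the Recursive Graph}\label{sec:lbgraph}

\begin{lemma}\label{lem:graph}
On $G$, every sequence of $\Pi$ has $\OPT\le1$. If the strings $\omega$ are chosen independently and uniformly, then every deterministic online algorithm pays at least $A:=LD/100$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
The codeword $W_j$ is alive throughout level $j$, and all its vertices lie on $W_L$. So the path $W_L$, of length $1$, serves all requests.

Suppose that the algorithm answers request $i<D$ of some level with a codeword. The next bit kills this codeword with probability $1/2$, independently of the past, and a dead codeword cannot be used again. By Hoeffding's inequality, with probability at least $1-e^{-D/8}$ the algorithm either uses a spread matching or uses at least $D/4$ distinct codewords at this level. With probability at least $1/2$, this holds at all $L$ levels. Assume that it does.

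Each edge $e$ of $G_j$ corresponds to a subgraph $G[e]$ of $G$. This subgraph is attached to the rest of $G$ only at the endpoints of $e$, which are at distance $\ell_j$ in it. Let $F_j$ be the set of edges $e$ of $G_j$ whose endpoints the algorithm connects inside $G[e]$. Vertices of $G_j$ that the algorithm connects are also connected in $F_j$.

We claim that $F_j$ has at least $DnS/16$ edges in the open copies of level $j$.
\begin{itemize}
\item Suppose a spread matching is used. Each of its $2M$ endpoints starts a path in $F_j$ to its partner. The first $\lfloor n/2\rfloor$ edges of these paths lie in the open copies and are pairwise disjoint, because the endpoints are far. This gives at least $Mn/2=DnS/2$ edges.
\item Suppose $p=\lceil D/4\rceil$ distinct codewords are used. By part~1 of Lemma~\ref{lem:code}, they cover at least $pnS-\binom p2nS/D\ge DnS/8$ vertices of the core. Each of these is incident to an edge of $F_j$ in its copy, which gives at least $DnS/16$ edges.
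\end{itemize}

Discard the $\phi S$ edges of $W_j$. The subgraphs $G[e]$ of the remaining edges are edge-disjoint over all levels, because the open copies of later levels lie inside edges of $W_j$. Since $\ell_j=1/(\phi S)$, level $j$ contributes at least
\[
\ell_j\Big(\frac{DnS}{16}-\phi S\Big)\ge\frac{D}{64}-1\ge\frac D{100}.\qedhere
\]
\end{proof}

By Yao's principle, every randomized algorithm for $\Pi$ on $G$ has ratio at least $A/2=\Omega(aLn)$. Scaling the graph shows that a constant additive term does not help. Together with Lemma~\ref{lem:treealg} and \eqref{eq:Ln}, this proves Theorem~\ref{thm:lb} for $\alpha\ge\log k$.

\subsection{Smaller Ratios on Trees}\label{sec:small}

Now let $1\le\alpha<\log k$, so that $a=\lceil\log k\rceil$. We repeat $\Pi$ and add mandatory requests that make the optimum on every tree larger.

Attach to a vertex $y$ of $G_0$ a pendant edge $yy'$ of length $A$. Each request will have a \emph{type} with a positive weight. The load $\rho(I)$ is the total weight of the types that occur in $I$. This function is monotone and subadditive, and costs add up over the types. The requests are as follows.
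\begin{enumerate}
\item The first request requires the pair $(y,y')$. It has its own type, of weight $1/\alpha$.
\item There are then $P=\lceil A/a\rceil$ repetitions. Each is a complete sequence of $\Pi$ whose requests share a new type of weight $1$. Any of these requests may also be answered by the single pair $(y,y')$.
\item Each repetition is followed by a \emph{closing request}, which requires connecting the path $W_L$ of that repetition. It has its own type, of weight $a/\alpha$.
\end{enumerate}
We again include all prefixes. The problem is memoryless and has at most $Pm^3+1\le k$ terminals.

On a tree $T$, run the algorithm of Lemma~\ref{lem:treealg} afresh in each repetition. As soon as its next answer would bring its cost in the repetition above $d_T(y,y')$, switch to the pair $(y,y')$ for the rest of the repetition. The repetition then costs at most twice the smaller of $d_T(y,y')$ and the cost of that algorithm. A closed repetition therefore costs $O(a)\len(T_L)$, which is $O(\alpha)$ times the cost of its closing request. At most one repetition is not closed, and it costs at most $2\alpha$ times the cost of the first request. Every solution pays for the first request and the closing requests, so the algorithm is $O(\alpha)$-competitive.

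On the graph, choose the repetitions independently from the distribution of Lemma~\ref{lem:graph}. In each repetition, an algorithm either uses $(y,y')$ and pays $A$, or it solves $\Pi$. Apply Lemma~\ref{lem:graph} to the algorithm for $\Pi$ that copies it until the first use of $(y,y')$ and then continues arbitrarily. This shows that each repetition costs at least $A/2$ in expectation. On the other hand,
\[
\OPT\le A/\alpha+P(1+a/\alpha)\le3Pa/\alpha .
\]
The ratio is thus at least $A\alpha/(6a)=\Omega(\alpha Ln)$. By \eqref{eq:Ln}, this completes the proof of Theorem~\ref{thm:lb}.\qed

\section{The Optimal Reduction}\label{sec:framework}

\paragraph{The algorithm.}
Let $A_1$ maintain the labeling of Theorem~\ref{thm:embed} and run the HST algorithm on its tree $T$. It connects the resulting lists in $G$ by part~1 of Lemma~\ref{lem:transfer}. Feasibility depends only on the lists, so this is a valid online algorithm. Let $A_2$ be an independent copy of $A_1$. The final algorithm combines $A_1$ and $A_2$ by the min operator.

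\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix an instance, and an optimal solution that uses each edge $uv$ at the times $I_{uv}$. Then $\sum_{uv}\rho(I_{uv})d(u,v)\le\OPT$. Conditioned on the labeling, Lemma~\ref{lem:transfer} bounds the expected cost of $A_1$ by
\[
\alpha\OPT(T)+\gamma\le96\,\alpha\sum_{uv\in E}\rho(I_{uv})\,\delta(u,v)+\gamma .
\]
Let $\event$ be the event of Theorem~\ref{thm:embed} for the labeling of $A_1$. Parts~3 and~1 of that theorem give
\begin{align*}
E[\cost(A_1)\mathbf 1_\event]&\le O(\alpha\Lambda^2/\log\Lambda)\OPT+\gamma\Pr[\event],\\
E[\cost(A_2)]&\le O(\alpha k^3)\OPT+\gamma .
\end{align*}
The algorithm $A_2$ is independent of $\event$, and $\event$ fails with probability $O(k^{-3})$. Hence
\begin{align*}
E[\min\{\cost(A_1),\cost(A_2)\}]&\le E[\cost(A_1)\mathbf 1_\event]+\Pr[\text{not }\event]\cdot E[\cost(A_2)]\\
&\le O(\alpha\Lambda^2/\log\Lambda)\OPT+\gamma .
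\end{align*}
The min operator loses a further factor of $\eta$. The event $\event$ depends on $k$, but it appears only in the analysis.
\end{proof}

\appendix
\section{The Min Operator Cannot Be Dropped}\label{app:nomin}

We prove Proposition~\ref{prop:nomin} by encoding the lower bound for online embeddings of the line \cite{IMSZ10} as a network design problem.

\paragraph{The problem.}
The terminals are named by numbers. Let $x_1=0$, $x_2=1$ and $J_2=[0,1]$. For $3\le t\le k$, let $x_t$ be the midpoint of $J_{t-1}$, and let the adversary choose one half of $J_{t-1}$ as $J_t$.

A solution maintains a rooted binary tree $\mathcal B$ whose leaves are the current terminals, starting with the two leaves $x_1,x_2$. The request that reveals $x_t$ must be answered by listing all $\binom t2$ pairs of terminals. Through a fixed surjection, the order of this list selects one of the $2t-3$ nodes of $\mathcal B$, and $x_t$ is inserted as a sibling of that node.

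The last request reveals $J_k=[u,v]$. It requires the pair $(u,v)$, and also the pair formed by the smallest and largest leaves below the least common ancestor of $u$ and $v$ in $\mathcal B$. The load is additive. The last request has weight $1$ and each other request has weight $2^{-k}/k$.

\paragraph{On HSTs.}
Maintain the invariant that every ball of the ultrametric on the current terminals is the leaf set of a node of $\mathcal B$. The earlier terminals nearest to $x_t$ form such a ball, and inserting $x_t$ as a sibling of its node preserves the invariant. The second pair of the last request then lies in the ball of radius $d_T(u,v)$ around $u$, so it costs at most $d_T(u,v)$. All other pairs are required of every solution. The algorithm is therefore $2$-competitive.

\paragraph{On the line.}
Place each terminal at its number, and choose the halves uniformly at random. An offline solution makes the endpoints of $J_k$ siblings and pays at most $2|J_k|$.

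For a deterministic online algorithm, consider the leaves below the least common ancestor of the endpoints of $J_t$, just after $x_t$ is inserted. Let $D_t$ be their diameter. For one of the two choices of $J_t$, these leaves include all those counted at step $t-1$, so $D_t\ge D_{t-1}$. For the other choice, $D_t\ge|J_t|$. Hence
\[
\frac{E[D_t]}{|J_t|}\ge\frac{E[D_{t-1}]}{|J_{t-1}|}+\frac12 .
\]
Since $D_2=|J_2|$, the last request costs at least $k|J_k|/2$ in expectation. Yao's principle gives the ratio $k/4$.\qed

\end{document}
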